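\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,hyperref,enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Alg}{{\mathbb A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\FX}{{\mathfrak X}}
\newcommand{\rad}{{\mathfrak r}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\trans}{{\mathsf T}}
\newcommand{\CL}{{\mathsf C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{A Burnside Theorem for the Weisfeiler-Leman Algorithm}
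\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We prove that a graph or tournament with a prime number of vertices is vertex-transitive whenever the $5$-dimensional Weisfeiler-Leman algorithm gives all its vertices the same color.
 More generally, Burnside's theorem on permutation groups of prime degree remains true when the group is replaced by a stable coloring of $6$-tuples.
 This proves the schemes conjecture [Ivanyos, Karpinski, Saxena 2009] for every prime number of points.
 It also gives an isomorphism test for tournaments running in time $s^{O(\log s)} \cdot n^{O(1)}$, where $s$ is the largest \emph{composite} order of a primitive section of the Weisfeiler-Leman coloring.

 The proof carries part of Brauer's theory of blocks of defect one over to a setting where no group is given.
\end{abstract}

\section{Introduction}

It is a long-standing open question whether the tournament isomorphism problem (TI) can be solved in polynomial time.
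Babai and Luks \cite{BabaiL83} gave an $n^{O(\log n)}$ algorithm in 1983, using that tournaments have solvable automorphism groups.
General graphs admit a quasipolynomial algorithm as well \cite{Babai16}, and a recent preprint brings its running time down to $n^{O(\log n)}$ \cite{HajiaghayiJ26}.

Polynomial-time algorithms are known for circulant tournaments \cite{Ponomarenko92}, and for tournaments of bounded twin-width \cite{GroheN24} or bounded VC dimension \cite{RassmannS26}.
Neuen \cite{Neuen26} extended the last two results to $F$-free tournaments, and thus to all proper hereditary classes.
He first reduces to \emph{homogeneous} tournaments, where the Weisfeiler-Leman algorithm (WL) does not tell any two vertices apart.
He then shows that a forbidden subtournament forces an eigenspace of small dimension.

The main difficulty of TI lies at the other extreme, with homogeneous tournaments that have no such eigenspace.
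In a doubly regular tournament, for example, the matrix studied in \cite{Neuen26} has a single non-zero eigenvalue, of multiplicity $n-1$.
If the WL colors were the orbits of a group, one could appeal to the structure theory of permutation groups.
But the colors only record that certain counts agree.
So the basic question is whether regularity under WL of \emph{constant} dimension forces actual symmetry.
Our main result says that it does if the number of vertices is prime.

\begin{theorem}
 \label{thm:main}
 Let $G$ be an arc-colored directed graph with a prime number of vertices.
 If $5$-WL assigns the same color to all vertices of $G$, then $G$ is a circulant.
 In particular, $G$ is vertex-transitive.
\end{theorem}

The statement is false for $2$-WL, as shown by the strongly regular graphs on $29$ vertices other than the Paley graph.
It is also false for general $n$: if $16$ divides $n$, then dimension $o(\sqrt n)$ does not suffice to detect vertex-transitivity \cite{FuhlbruckKPV21}.

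Theorem~\ref{thm:main} follows from a classification.
By a theorem of Burnside \cite{Burnside11}, a transitive permutation group of prime degree is $2$-transitive or consists of affine maps.
We obtain the same conclusion for \emph{$6$-schemes}.
These are the colorings of tuples of length at most $6$ that obey the obvious counting rules for orbits (see Section~\ref{sec:wl}).

\begin{theorem}
 \label{thm:burnside}
 Let $\FX$ be a homogeneous $6$-scheme on a prime number $p$ of points, in which the pairs of distinct points have at least two colors.
 Then the points can be identified with $\FF_p$ such that the colors of $\FX$ are the orbits of the group
 \[\Gamma_M \coloneqq \{x \mapsto ax+b \mid a \in M,\ b \in \FF_p\}\]
 for some proper subgroup $M$ of $\FF_p^\times$.
\end{theorem}

The same basic question arose in work on deterministic polynomial factoring.
The \emph{schemes conjecture} of Ivanyos, Karpinski and Saxena \cite{IvanyosKS09} states that, for some constant $m$, every homogeneous antisymmetric $m$-scheme contains a matching (see Section~\ref{sec:schemes}).
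It is true for orbits of groups \cite{IvanyosKS09}.
Arora, Ivanyos, Karpinski and Saxena \cite{AroraIKS14} studied a prime number $p$ of points.
They obtained a constant $m$ when $p-1$ has a divisor of size $\Omega(\sqrt p)$ with only bounded prime factors.
We settle the conjecture for all primes.

\begin{corollary}
 \label{cor:schemes}
 For $m \geq 6$, every homogeneous antisymmetric $m$-scheme on a prime number of points contains a matching.
\end{corollary}

By \cite{IvanyosKS09}, this gives, under GRH, a deterministic polynomial-time algorithm for finding a factor of a reducible polynomial of prime degree over a finite field.
(An unconditional factoring algorithm, based on number-theoretic methods, has recently been announced \cite{OpenAI26}.)

We return to tournaments.
A \emph{section} of a tournament is obtained by taking a block of a WL-definable partition of a vertex color class, and contracting the blocks of a finer definable partition.
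It is \emph{primitive} if no definable partition lies between the two.

\begin{theorem}
 \label{thm:algorithm}
 Isomorphism of $n$-vertex tournaments can be tested in time $s^{O(\log s)} \cdot n^{O(1)}$.
 Here $s$ is the largest composite number that is the order of a primitive section of the first tournament with respect to $6$-WL, and $s = 1$ if there is none.
\end{theorem}

So primitive sections of prime order cost only polynomial time, however large they are and whichever subtournaments they contain.
We stress that we do not obtain a polynomial-time algorithm for all tournaments.
Primitive sections of composite order remain open, and they may also occur inside a non-homogeneous tournament of prime order.

The closest earlier results are the following.
Hanaki and Uno \cite{HanakiU06} proved that the adjacency algebra of an association scheme of prime order is commutative, and that its non-trivial characters are Galois conjugate.
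Muzychuk and Ponomarenko \cite{MuzychukP12} proved that such a scheme comes from a group if it has many colors compared to its valency.
Fuhlbr\"uck, K\"obler, Ponomarenko and Verbitsky \cite{FuhlbruckKPV21} characterized vertex-transitivity for prime order by exact conditions on the valencies that $2$-WL produces after individualizing a vertex.
Chen, Ren and Ponomarenko \cite{ChenRP26} classified ternary coherent configurations of prime order with at least two colors on pairs of distinct points, \emph{assuming} that they have an automorphism of order $p$.
The content of Theorem~\ref{thm:burnside} is that such an automorphism exists.

Our proof is spectral, like the one in \cite{Neuen26}, but it works over the $p$-adic numbers.
We consider the algebra of all $V^2 \times V^2$ matrices whose entries depend only on the color of the underlying $4$-tuple.
Since $|V| = p$, the size of each color class is divisible by $p$ exactly once.
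This forces the irreducible characters of the algebra to be arranged in a graph, along whose edges the multiplicities satisfy congruences modulo $p$.

Next, suppose the pairs of distinct points have $d \geq 2$ colors.
Then there are $d$ conjugate eigenspaces of dimension $e = (p-1)/d$, and we compare two tensor products of them.
The comparison shows that these products, which have dimension only $e^2$, contain many characters from the component of the trivial character.
By the congruences, each of these characters has multiplicity $1$ or a large multiplicity, and there is not enough room for all non-trivial ones to be large.
Finally, a non-trivial character of multiplicity $1$ lets us split the colors of pairs while keeping the scheme homogeneous.
We repeat this until every color of pairs is a permutation.

The graph is the analogue of a Brauer tree \cite{Brauer41}, and the counting argument is modeled on Brauer's work on linear groups of small degree \cite{Brauer42}.
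It is known that Brauer trees also arise for symmetric algebras other than group algebras \cite{Geck92}.
However, Brauer's counting uses character values on an element of order $p$, whose existence is what we want to prove.
We replace these values by a freeness argument (Lemma~\ref{lem:free}) that only involves tuples of bounded length.

\section{Preliminaries}

\subsection{Basics}

We write $[n] \coloneqq \{1,\dots,n\}$, and $V^{(2)}$ for the set of ordered pairs of distinct elements of $V$.
Graphs are directed and loop-free, and may have colors on their arcs, which isomorphisms must preserve.
A graph on $n$ vertices is a \emph{circulant} if it has an automorphism that is an $n$-cycle.
The set $\Iso(G_1,G_2)$ of all isomorphisms is empty or a coset of $\Aut(G_1)$.
Groups are represented by generators, and cosets by generators and one representative.

\subsection{Weisfeiler-Leman Algorithm}
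\label{sec:wl}

A \emph{$k$-scheme} $\FX$ on a finite set $V$ is an equivalence relation $\equiv$ on $V^1 \cup \dots \cup V^k$ that only relates tuples of equal length.
Its classes are called \emph{colors}.
We require the following for all $s$-tuples $u \equiv u'$.
\begin{enumerate}[label=(S\arabic*)]
 \item\label{s1} We have $u_i = u_j$ if and only if $u_i' = u_j'$.
  Also, $(u_{i_1},\dots,u_{i_r}) \equiv (u'_{i_1},\dots,u'_{i_r})$ for all $r \leq k$ and $i_1,\dots,i_r \in [s]$.
 \item\label{s2} If $s < k$, then $|\{w \in V \mid (u,w) \in C\}| = |\{w \in V \mid (u',w) \in C\}|$ for every color $C$.
\end{enumerate}
The scheme is \emph{homogeneous} if $V^1$ is a single color.
We write $d(\FX)$ for the number of colors contained in $V^{(2)}$.

\begin{observation}
 \label{obs:extensions}
 Let $|V| = n \geq 2$, let $u \in V^s$, and let $C$ be a color of $(s+t)$-tuples.
 The number of $w \in V^t$ with $(u,w) \in C$ depends only on $C$ and the color of $u$.
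 If it is not zero, it is a product of $t$ numbers from $[n-1]$.
\end{observation}

\begin{proof}
 By \ref{s1}, the color $C$ determines the colors of all prefixes of its tuples, so we can apply \ref{s2} $t$ times.
 No factor equals $n$, since extending $u$ by $u_1$ and by another vertex gives different colors.
\end{proof}

We use the logical description of WL \cite{CaiFI92}.
Let $\CL^{k+1}$ be first-order logic with counting quantifiers and $k+1$ variables.
Two tuples of at most $k$ vertices of a graph $G$ receive the same color from \emph{$k$-WL} if and only if they satisfy the same $\CL^{k+1}$-formulas.
These colors can be computed in time $n^{O(k)}$.
Satisfying the same $\CL^{k+1}$-formulas, as a relation on tuples of length at most $k+1$, is a $(k+1)$-scheme.
We call $G$ \emph{$k$-WL-homogeneous} if this scheme is homogeneous.

A coloring of $V^2$ that is stable under $2$-WL is a \emph{coherent configuration}.
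We need the known description of the translation-invariant ones on $\FF_p$.

\begin{fact}[{\cite{EvdokimovP03}; see \cite[Theorems 4.5.1 and 4.4.14]{ChenP19}}]
 \label{fact:cyclotomic}
 Let $\chi$ be a coherent configuration on $\FF_p$ that is invariant under translations and has at least two colors on pairs of distinct points.
 Then its colors are the orbits of $\Gamma_M$ on pairs, for some proper subgroup $M$ of $\FF_p^\times$.
 Moreover, if a coherent configuration refines $\chi$ and gives $(0,0)$ a color of its own, then each of its colors is contained in an orbit of $M$ on pairs.
\end{fact}

\subsection{Algebra}

We refer to \cite{CurtisR81,Serre79} for the following background.
Fix a prime $p$.
Let $K$ be the completion of the maximal unramified extension of $\QQ_p$, let $R$ be its ring of integers, and let $\Kb$ be an algebraic closure of $K$.
Then $R$ is a complete discrete valuation ring with maximal ideal $pR$, and the field $R/pR$ is algebraically closed.
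The valuation extends uniquely to $\Kb$.
An extension of $K$ whose degree $d$ is prime to $p$ equals $K(p^{1/d})$, and is Galois.

\begin{fact}
 \label{fact:order}
 Let $\Alg$ be an $R$-algebra that is free of finite rank over $R$.
 Then $1$ is a sum of orthogonal primitive idempotents.
 For a primitive idempotent $\varepsilon$, the ring $E = \varepsilon\Alg\varepsilon$ is local.
 Its radical $\rad$ satisfies $E/\rad = R/pR$, and some power of $\rad$ lies in $pE$.
\end{fact}

Let $\Alg$ be a semisimple algebra of $N \times N$ matrices over $\Kb$ that contains the identity matrix $I$.
For an irreducible character $\psi$ of $\Alg$, let $z_\psi$ be its central idempotent, and let $m_\psi$ be its \emph{multiplicity} in the module $\Kb^N$.
For idempotents $Q,Q' \in \Alg$, the numbers $\psi(Q)$ are non-negative integers, and
\begin{equation}
 \label{eq:characters}
 \rk Q = \sum_\psi m_\psi\,\psi(Q), \qquad \dim Q\Alg Q' = \sum_\psi \psi(Q)\,\psi(Q').
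\end{equation}
If $\Alg$ is spanned by matrices over $K$, then $\Gal(\Kb/K)$ permutes the characters, with $(\sigma\psi)(\sigma Q) = \psi(Q)$ and $m_{\sigma\psi} = m_\psi$.
An \emph{orbit} of characters is an orbit of this action.

\subsection{Group Theory}

The automorphism group of a tournament has odd order, and so it is solvable \cite{FeitT63}.
We use two algorithms that exploit this.

\begin{theorem}[\cite{BabaiL83}]
 \label{thm:babai-luks}
 \leavevmode
 \begin{enumerate}[label=(\alph*)]
  \item\label{bl-a} For $n$-vertex tournaments, $\Iso(T_1,T_2)$ can be computed in time $n^{O(\log n)}$.
  \item\label{bl-b} Given arc-colored graphs $G_1,G_2$, a solvable group $\Gamma \leq \Sym(V(G_1))$ and a bijection $\theta\colon V(G_1) \to V(G_2)$, the set $\Iso(G_1,G_2) \cap \Gamma\theta$ can be computed in polynomial time.
 \end{enumerate}
\end{theorem}

\section{Main Structural Lemma}

All our results rest on the following lemma.

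\begin{lemma}
 \label{lem:main}
 Let $\FX$ be a homogeneous $6$-scheme on a set $V$ of prime size $p$ such that $2 \leq d(\FX) < p-1$.
 Then there is a homogeneous $6$-scheme $\FX'$ on $V$ that refines $\FX$ and satisfies $d(\FX') > d(\FX)$.
\end{lemma}

Throughout this section we fix such a scheme $\FX$ and set $d \coloneqq d(\FX)$.
Note that $p \geq 5$.

For $i \in \{1,2\}$, a $V^i \times V^i$ matrix is \emph{invariant} if its entry at $(x,y)$ depends only on the color of the $2i$-tuple $(x,y)$.
Let $\Alg_i(S)$ denote the set of invariant matrices with entries in a ring $S$.
By \ref{s1} and Observation~\ref{obs:extensions}, this set is closed under products and transposition.
(Multiplying two $V^2 \times V^2$ matrices is the reason we need $6$-tuples.)
Being closed under transposition, $\Alg_i(\QQ)$ is semisimple, and hence so are $\Alg_i(K)$ and $\Alg_i(\Kb)$.
In this section, characters are irreducible characters of $\Alg_2(\Kb)$.

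The algebra $\Alg_1$ is related to $\Alg_2$ in two ways.
First, $A \otimes B \in \Alg_2$ for all $A,B \in \Alg_1$.
Second, for a color $C \subseteq V^2$, let $D_C \in \Alg_2(R)$ be the diagonal $0/1$-matrix that marks $C$.
We write $\Delta$ for this matrix when $C = \{(v,v) \mid v \in V\}$.
Then $\Delta\Alg_2\Delta$ is a copy of $\Alg_1$, and we write $A^\Delta$ for the copy of $A$.

\subsection{A Graph on the Characters}

Let $\tau(A) \coloneqq \tr(A)/p$.

\begin{observation}
 \label{obs:self-dual}
 A matrix $A \in \Alg_2(K)$ lies in $\Alg_2(R)$ if and only if $\tau(AB) \in R$ for all $B \in \Alg_2(R)$.
 In particular, the rank of every idempotent of $\Alg_2(R)$ is divisible by $p$.
\end{observation}

\begin{proof}
 Let $C$ be a color of $4$-tuples with $0/1$-matrix $B_C$, and let $a_C$ be the entry of $A$ on $C$.
 Then $\tau(AB_C^\trans) = a_C|C|/p$.
 By homogeneity and Observation~\ref{obs:extensions}, the number $|C|/p$ is a product of three numbers from $[p-1]$, so it is a unit of $R$.
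 The matrices $B_C^\trans$ form a basis of $\Alg_2(R)$.
 For the last statement, take $B = I$.
\end{proof}

\begin{lemma}
 \label{lem:edge}
 Let $\varepsilon$ be a primitive idempotent of $\Alg_2(R)$, and let $E \coloneqq \varepsilon\Alg_2(R)\varepsilon$.
 Then the algebra $KE$ is simple or a product of two fields.
 In the second case, the image of $E$ in each of the two fields is a discrete valuation ring.
\end{lemma}

\begin{proof}
 For a lattice $X$ spanning $KE$, let $X^\# \coloneqq \{a \in KE \mid \tau(aX) \subseteq R\}$ be its dual.
 Observation~\ref{obs:self-dual} gives $E^\# = E$.
 Let $\rad$ be the radical of $E$.
 Since $E/\rad$ has length $1$ over $R$, so does $\rad^\#/E$.

 Let $g_1,\dots,g_r$ be the primitive central idempotents of the semisimple algebra $KE$.
 By Fact~\ref{fact:order}, all eigenvalues of an element $x \in \rad$ have positive valuation.
 The number $\tr(g_ix) \in K$ is a sum of such eigenvalues, so it lies in $pR$.
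 Hence
 \begin{equation}
  \label{eq:central}
  g_i \in \rad^\# \qquad \text{for all } i \in [r].
 \end{equation}
 Suppose $r \geq 3$.
 As $\rad^\#/E$ has length $1$, there are $a,b \in R$, not both in $pR$, such that $x \coloneqq ag_1 + bg_2 \in E$.
 Since $xg_3 = 0$, the element $x$ is not a unit, so $x \in \rad$.
 But $a$ and $b$ are eigenvalues of $x$, which is a contradiction.
 So $r \leq 2$.

 Now let $r = 2$ and $g \in \{g_1,g_2\}$.
 The ring $\Lambda \coloneqq gE$ is a quotient of $E$, so it is local with radical $N \coloneqq g\rad$.
 By \eqref{eq:central} we have $\tau(NE) \subseteq R$, and so $N \subseteq E$.
 Conversely, an element of $E \cap K\Lambda$ is not a unit of $E$, and hence lies in $g\rad$.
 Thus $N = E \cap K\Lambda$.
 For $a \in K\Lambda$ we have $a\Lambda = aE$.
 So, taking duals inside $K\Lambda$, we get $\Lambda^\# = N$ and therefore $N^\# = \Lambda$.

 Let $k \geq 1$ be minimal such that $N^k \subseteq p\Lambda$, where $N^0 \coloneqq \Lambda$.
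 Pick $b \in N^{k-1} \setminus p\Lambda$ and set $a \coloneqq b/p$.
 Then $a \notin \Lambda$, and $aN$ is a right ideal of $\Lambda$.
 If $aN \subseteq N$, then $\tau(aN) \subseteq R$ and thus $a \in N^\# = \Lambda$, which is false.
 So $aN = \Lambda$.
 Hence $a$ is invertible in $K\Lambda$, and $N = \pi\Lambda$ for $\pi \coloneqq a^{-1}$.
 It follows that $\Lambda = Rg + \pi\Lambda$, and by iterating, $\Lambda = R[\pi] + p\Lambda$.
 Nakayama's lemma gives $\Lambda = R[\pi]$.
 So the simple algebra $K\Lambda$ is commutative, that is, a field.
 The noetherian local domain $\Lambda$ has a non-zero principal maximal ideal, so it is a discrete valuation ring.
\end{proof}

In the first case of Lemma~\ref{lem:edge}, the characters $\psi$ with $\psi(\varepsilon) \neq 0$ form a single orbit.
In the second case they form two orbits $O,O'$, and $\psi(\varepsilon) = 1$ for all $\psi \in O \cup O'$.
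We then say that $O$ and $O'$ are \emph{adjacent}.
This defines a graph on the orbits.
For an orbit $O$, let $m_O$ be the common multiplicity of its members.

\paragraph{The eigenspaces of the scheme.}
The idempotent $\Delta$ has rank $p$, so it is primitive by Observation~\ref{obs:self-dual}.
Thus Lemma~\ref{lem:edge} applies to $E = \Alg_1(R)$, which has rank $d+1$ over $R$.
Let $J$ be the all-ones matrix and $P_0 \coloneqq J/p$.
This is a central idempotent of $\Alg_1(K)$ with $P_0\Alg_1(K) = KP_0$.
Hence
\[\Lambda \coloneqq (I-P_0)\Alg_1(R)\]
is a discrete valuation ring, and $K\Lambda$ is a field of degree $d < p$ over $K$.
So $K\Lambda$ is isomorphic to a Galois extension $L \subseteq \Kb$ of $K$.
It follows that $\Alg_1(L)$ has a basis of orthogonal idempotents $P_0,P_1,\dots,P_d$, where $\Gal(\Kb/K)$ permutes $P_1,\dots,P_d$ transitively.
In particular, these $d$ idempotents all have rank
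\[e \coloneqq \frac{p-1}{d} \geq 2.\]
This recovers the result of Hanaki and Uno \cite{HanakiU06}.

Each $P_i^\Delta$ is a primitive idempotent of $\Alg_2(\Kb)$, so exactly one character $\omega_i$ is non-zero on it, with value $1$.
The \emph{trivial character} $\omega_0$ has multiplicity $1$ and forms an orbit $O_0$.
The characters $\omega_1,\dots,\omega_d$ have multiplicity $e$ and form an orbit $O_1$, which is adjacent to $O_0$.
Let $\CB$ be the connected component of $O_0$.

\begin{lemma}
 \label{lem:signs}
 For each $O \in \CB$ there is a unique sign $s_O \in \{1,-1\}$ such that
 \[|O| \cdot m_O \equiv s_O \pmod p.\]
 We have $s_{O_0} = 1$, and adjacent orbits have opposite signs.
 Moreover, the central idempotent $z \coloneqq \sum_{O \in \CB}\sum_{\psi \in O} z_\psi$ lies in $\Alg_2(R)$.
\end{lemma}

\begin{proof}
 If $O$ and $O'$ are adjacent via $\varepsilon$, then $|O|m_O + |O'|m_{O'} = \rk\varepsilon$ by \eqref{eq:characters}, and this number is divisible by $p$.
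 The statements on signs follow by induction along paths starting in $O_0$.

 For every primitive idempotent $\varepsilon$ of $\Alg_2(R)$, the characters that are non-zero on $\varepsilon$ belong to a single component.
 So $z\varepsilon \in \{0,\varepsilon\}$.
 Writing $I$ as a sum of such idempotents shows that $z \in \Alg_2(R)$.
\end{proof}

\subsection{Comparing Two Tensor Products}

For $j \in [d]$, let
\[Q_j \coloneqq P_1^\trans \otimes P_j \in \Alg_2(L).\]
This is an idempotent of rank $e^2$.
The next lemma says that certain modules cannot tell the $Q_j$ apart.
We view $R^{V^2}$ as a space of row vectors, and so as a right $\Alg_2(R)$-module.

\begin{lemma}
 \label{lem:free}
 Let $X$ be a direct summand of the right $\Alg_2(R)$-module $(R^{V^2})^t$ for some $t \geq 1$.
 Then the dimension of $(L \otimes_R X)Q_j$ does not depend on $j \in [d]$.
\end{lemma}

\begin{proof}
 Let $S$ be the ring of integers of $L$, and let $\Lambda' \coloneqq S \otimes_R \Lambda$.
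 The maximal ideals of $S$ and $\Lambda$ are nilpotent modulo $p$, and both have residue field $R/pR$.
 Hence the commutative ring $\Lambda'$ is local.
 Also, $L\Lambda' = LP_1 \oplus \dots \oplus LP_d$.

 Define
 \[N_1 \coloneqq \{x \in S^V \mid xP_1^\trans = x\}, \qquad N_0 \coloneqq \{x \in R^V \mid xP_0 = 0\}.\]
 Then $N_1$ is free over $S$.
 The module $N_0$ is torsion-free over the discrete valuation ring $\Lambda$, so it is free over $\Lambda$.
 Hence $N \coloneqq (N_1 \otimes_R N_0)^t$ is free over $\Lambda'$.
 Here $\Lambda$ acts through the matrices $I \otimes B$ with $B \in \Alg_1(R)$.
 As $N_1$ and $N_0$ are direct summands of $S^V$ and $R^V$ over $S$ and $R$, respectively, $N$ is the set of all vectors in $(S^{V^2})^t$ that are fixed by $P_1^\trans \otimes (I-P_0)$.

 Let $\Pi$ be a projection of $(R^{V^2})^t$ onto $X$ that commutes with $\Alg_2(R)$.
 After extending scalars, $\Pi$ maps $N$ into $N$ and commutes with $\Lambda'$.
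 So $\Pi(N)$ is a direct summand of a free module over a local ring.
 It is therefore free, say of rank $\rho$.
 Then
 \[L\,\Pi(N) = (L \otimes_R X)\big(P_1^\trans \otimes (I-P_0)\big)\]
 is free of rank $\rho$ over $LP_1 \oplus \dots \oplus LP_d$.
 Its $j$-th component is $(L \otimes_R X)Q_j$, which thus has dimension $\rho$.
\end{proof}

\begin{lemma}
 \label{lem:summand}
 The right $\Alg_2(R)$-module $\Alg_2(R)$ is isomorphic to a direct summand of $(R^{V^2})^{d+1}$.
\end{lemma}

\begin{proof}
 The module is the direct sum of the $d+1$ modules $D_C\Alg_2(R)$, where $C$ ranges over the colors of pairs.
 Fix $C$ and a pair $x \in C$.
 Partition the pairs $y \in V^2$ according to the color of $(x,y)$, and let $U \subseteq R^{V^2}$ consist of the vectors that are constant on each part.
 By Observation~\ref{obs:extensions}, taking row $x$ is an isomorphism from $D_C\Alg_2(R)$ onto $U$.
 In particular, $U$ is a submodule.

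 By the same observation, the size of each part is a unit of $R$.
 Hence $R^{V^2} = U \oplus U^\perp$, where $U^\perp$ consists of the vectors that sum to zero on each part.
 Since $\Alg_2(R)$ is closed under transposition, $U^\perp$ is a submodule as well.
\end{proof}

We now compare $Q_1$ with $Q_2$, which exists because $d \geq 2$.
For a character $\psi$ and an orbit $O$, let
\[y(\psi) \coloneqq \psi(Q_1) - \psi(Q_2) \qquad\text{and}\qquad y(O) \coloneqq \sum_{\psi \in O} y(\psi).\]

\begin{lemma}
 \label{lem:compare}
 For every $O \in \CB$ we have $y(O) = s_O$, and $|O|$ divides $d$.
 Moreover,
 \begin{equation}
  \label{eq:balance}
  \sum_{O \in \CB} s_O\, m_O = 0.
 \end{equation}
\end{lemma}

\begin{proof}
 We start with the trivial character.
 By \eqref{eq:characters}, we have $\omega_0(Q_j) = \dim P_0^\Delta\Alg_2(\Kb)Q_j$.
 A matrix in $P_0^\Delta\Alg_2(\Kb)$ has the same vector in all rows $(v,v)$ and is zero elsewhere.
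 The vectors that occur are exactly those that are constant on the colors of pairs.
 Such a vector is a matrix $B \in \Alg_1(\Kb)$, and multiplying it by $Q_j$ gives $P_1BP_j$.
 So $\omega_0(Q_j) = \dim P_1\Alg_1(\Kb)P_j$.
 This is $1$ for $j = 1$ and $0$ for $j = 2$, and hence $y(O_0) = 1$.

 Let $O$ and $O'$ be adjacent via $\varepsilon$.
 By Lemma~\ref{lem:summand}, we can apply Lemma~\ref{lem:free} to $X = \varepsilon\Alg_2(R)$.
 With \eqref{eq:characters} this gives $\sum_\psi \psi(\varepsilon)y(\psi) = 0$, that is, $y(O) + y(O') = 0$.
 It follows that $y(O) = s_O$ for all $O \in \CB$.

 The matrices $Q_1,Q_2$ have entries in $L$, so $y$ is constant on the orbits of $\Gal(\Kb/L)$.
 This group is normal in $\Gal(\Kb/K)$, so all its orbits inside $O$ have the same size.
 That size divides $y(O) = \pm 1$.
 Hence $\Gal(\Kb/L)$ fixes every member of $O$, and $|O|$ divides $[L:K] = d$.

 Finally, Lemma~\ref{lem:signs} allows us to apply Lemma~\ref{lem:free} to $X = R^{V^2}z$.
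 We get $\rk(zQ_1) = \rk(zQ_2)$.
 By \eqref{eq:characters}, this says that $\sum_{O \in \CB} m_O\,y(O) = 0$.
\end{proof}

\subsection{Finding a Character of Multiplicity One}

\begin{lemma}
 \label{lem:linear}
 There is a character $\lambda \neq \omega_0$ that is fixed by $\Gal(\Kb/K)$ and satisfies $m_\lambda = 1$ and $\lambda(Q_1) \geq 1$.
\end{lemma}

\begin{proof}
 For $O \in \CB$, let $a_O \coloneqq d/|O|$.
 This is a positive integer by Lemma~\ref{lem:compare}.
 Lemma~\ref{lem:signs} gives $d\,s_O\,m_O \equiv a_O \pmod p$.
 So by \eqref{eq:balance}, the sum of all $a_O$ is divisible by $p$, and therefore
 \begin{equation}
  \label{eq:lower}
  \sum_{O \in \CB} a_O \geq p.
 \end{equation}

 \begin{claim}
  \label{claim:krein}
  There is some $i \in [d]$ such that $\omega_i(Q_1) \geq 1$.
 \end{claim}
 \begin{proof}
  Otherwise $P_i^\Delta Q_1 = 0$ for all $i \in [d]$ by \eqref{eq:characters}, and so $\Delta Q_1 = P_0^\Delta Q_1$.
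  This means that row $(v,v)$ of $Q_1$ does not depend on $v$.
  That row is the tensor product of row $v$ of $P_1^\trans$ and row $v$ of $P_1$.
  Both factors are non-zero, because all diagonal entries of $P_1$ equal $e/p$.
  Hence all rows of $P_1$ are proportional, which contradicts $e \geq 2$.
 \end{proof}

 Every $O \in \CB$ with $s_O = 1$ has $y(O) = 1$, so it contains a character $\psi$ with $\psi(Q_1) \geq 1$.
 By Claim~\ref{claim:krein}, the same is true for $O_1$, which has sign $-1$ and multiplicity $e$.
 Since $\rk Q_1 = e^2$, we conclude from \eqref{eq:characters} that
 \[\sum_{O \in \CB,\ s_O = 1} m_O \leq e^2 - e.\]
 By \eqref{eq:balance}, the orbits of sign $-1$ give the same sum.
 Hence
 \begin{equation}
  \label{eq:upper}
  \sum_{O \in \CB} m_O \leq 2e(e-1).
 \end{equation}

 Now suppose that $|O|m_O > 1$ for all $O \in \CB \setminus \{O_0\}$.
 For these orbits, Lemma~\ref{lem:signs} gives $|O|m_O \geq p-1 = de$, that is, $a_O \leq m_O/e$.
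 Using $a_{O_0} = d$ and \eqref{eq:upper}, we obtain
 \[\sum_{O \in \CB} a_O \leq d + 2(e-1) \leq d + d(e-1) = p-1.\]
 This contradicts \eqref{eq:lower}.
 So $\CB$ contains an orbit $O = \{\lambda\} \neq O_0$ with $m_\lambda = 1$.
 Then $y(\lambda) = s_O = 1$, and thus $\lambda(Q_1) \geq 1$.
\end{proof}

Next, we turn $\lambda$ into a labeling of the pairs.
For the orbits of $\Gamma_M$, this labeling is a multiplicative character of $\FF_p$, evaluated at the difference of the two points.

\begin{lemma}
 \label{lem:function}
 There is a function $f\colon V^{(2)} \to \Kb^\times$ such that
 \begin{enumerate}[label=(\alph*)]
  \item\label{f-a} for $x,x' \in V^{(2)}$, the ratio $f(x)/f(x')$ depends only on the color of the $4$-tuple $(x,x')$, and
  \item\label{f-b} $f$ is not constant on any color $C \subseteq V^{(2)}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $\lambda$ be the character from Lemma~\ref{lem:linear}.
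 Since $m_\lambda = 1$, the algebra $z_\lambda\Alg_2(\Kb)$ consists of \emph{all} matrices $A$ with $A = z_\lambda Az_\lambda$.
 So the matrix $uu'$ is invariant for every column vector $u = z_\lambda u$ and every row vector $u' = u'z_\lambda$.

 Let $C \subseteq V^{(2)}$ be a color with $\lambda(D_C) \geq 1$.
 The idempotent $z_\lambda D_C$ has rank $\lambda(D_C)$.
 Pick $u_C$ in its column space and $u'_C$ in its row space such that $u'_Cu_C \neq 0$.
 Both vectors vanish outside $C$.
 The diagonal of the invariant matrix $u_Cu_C'$ is constant on $C$ and has a non-zero sum.
 After scaling, we thus have $u_C(x)u'_C(x) = 1$ for all $x \in C$.
 For any other $u$ in the column space, $u(x)u'_C(x)$ is also constant on $C$, so $u$ is a multiple of $u_C$.
 Hence $\lambda(D_C) = 1$.

 We have $\lambda(\Delta) = 0$, since $\lambda \neq \omega_0$ and $m_\lambda \neq e$.
 On the other hand, the $d$ orthogonal idempotents $P_i^\trans \otimes P_i$ with $i \in [d]$ are Galois conjugates of $Q_1$, and $\lambda$ is fixed by the Galois group.
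 So $\lambda(I) \geq d \cdot \lambda(Q_1) \geq d$.
 It follows that $\lambda(D_C) = 1$ for each of the $d$ colors $C \subseteq V^{(2)}$.

 Let $u \coloneqq \sum_C u_C$ and $u' \coloneqq \sum_C u'_C$, and define $f(x) \coloneqq u(x)$.
 Then $f(x)/f(x')$ is the entry of $uu'$ at $(x,x')$, which proves \ref{f-a}.

 For \ref{f-b}, note that the indicator vector $\mathbf 1_C$ is a column of $D_CJP_0^\Delta$, where $J$ is now the all-ones $V^2 \times V^2$ matrix.
 Since $z_\lambda$ is central and $z_\lambda P_0^\Delta = 0$, we get $z_\lambda\mathbf 1_C = 0$.
 As $z_\lambda u_C = u_C \neq 0$, the vector $u_C$ is not a multiple of $\mathbf 1_C$.
\end{proof}

\subsection{Proof of Main Structural Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
 Let $f$ be the function from Lemma~\ref{lem:function}.
 We first show that it looks the same from every vertex.

 \begin{claim}
  \label{claim:regular}
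  For every color $C \subseteq V^{(2)}$, the multiset $F_v \coloneqq \{\!\{f(v,t) \mid (v,t) \in C\}\!\}$ does not depend on $v \in V$.
 \end{claim}
 \begin{proof}
  By homogeneity, no $F_v$ is empty.
  By Lemma~\ref{lem:function}\ref{f-a}, \ref{s1} and \ref{s2}, the multiset $F_v/f(v,w)$ is the same for all $(v,w) \in C$.
  Call it $\Phi$, so that
  \begin{equation}
   \label{eq:phi}
   F_v = f(v,w) \cdot \Phi \qquad \text{for all } (v,w) \in C.
  \end{equation}
  Write $v \approx v'$ if $F_v = F_{v'}$.
  By \eqref{eq:phi}, this holds if and only if there are $(v,w),(v',w') \in C$ with $f(v,w) = f(v',w')$.
  So whether $v \approx v'$ holds depends only on the color of $(v,v')$.
  Hence all classes of $\approx$ have the same size.
  Since $p$ is prime, it remains to rule out that they are singletons.

  As $d < p-1$, there are $v$ and $a \neq b$ such that $(v,a) \equiv (v,b)$.
  Pick $w,t$ with $(v,w),(a,t) \in C$.
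  By Observation~\ref{obs:extensions}, there are $w',t'$ such that $(v,b,w',t') \equiv (v,a,w,t)$.
  Then $(v,w'),(b,t') \in C$ and $f(b,t')/f(v,w') = f(a,t)/f(v,w)$.
  By \eqref{eq:phi}, we get
  \[F_b = \frac{f(b,t')}{f(v,w')} \cdot F_v = \frac{f(a,t)}{f(v,w)} \cdot F_v = F_a.\]
  So $a \approx b$, and the classes are not singletons.
 \end{proof}

 We define $\FX'$ by setting $u \equiv' u'$ if $u \equiv u'$ and $f(u_i,u_j) = f(u'_i,u'_j)$ for all $i,j$ with $u_i \neq u_j$.
 This relation refines $\FX$, is homogeneous, and satisfies \ref{s1}.
 By Lemma~\ref{lem:function}\ref{f-b}, it has more colors of pairs than $\FX$.
 To verify \ref{s2}, let $u \equiv' u'$ be tuples of length at most $5$.
 \begin{description}
  \item[Case $u_i \neq u_j$ for some $i,j$:]
   By Lemma~\ref{lem:function}\ref{f-a} and \ref{s1}, the $\FX$-color of $(u,w)$ and the value $f(u_i,u_j)$ determine all values of $f$ on pairs from $(u,w)$.
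   Since $f(u_i,u_j) = f(u_i',u_j')$, we have $(u,w) \equiv' (u',w')$ if and only if $(u,w) \equiv (u',w')$.
   So \ref{s2} is inherited from $\FX$.
  \item[Case $u = (v,\dots,v)$ and $u' = (v',\dots,v')$:]
   The extensions by $v$ and by $v'$ have the same color.
   For $w \neq v$ and $w' \neq v'$, Lemma~\ref{lem:function}\ref{f-a} shows that $(u,w) \equiv' (u',w')$ if and only if $(v,w) \equiv (v',w')$ and $f(v,w) = f(v',w')$.
   So \ref{s2} follows from Claim~\ref{claim:regular}.\qedhere
 \end{description}
\end{proof}

\section{Classification and Isomorphism Tests}

\subsection{Schemes of Prime Order}
\label{sec:schemes}

\begin{proof}[Proof of Theorem~\ref{thm:burnside}]
 By applying Lemma~\ref{lem:main} repeatedly, we obtain a homogeneous $6$-scheme $\FX^*$ that refines $\FX$ and satisfies $d(\FX^*) = p-1$.
 Every color of pairs in $\FX^*$ then has in-degree and out-degree $1$, so it is a permutation of $V$.
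 The product of two such permutation matrices is invariant, and hence is again a color.
 So the $p$ colors of pairs form a regular group of order $p$.
 We identify $V$ with $\FF_p$ such that they are the sets $\{(x,x+a) \mid x \in \FF_p\}$ for $a \in \FF_p$.

 By \ref{s1}, the $\FX^*$-color of a tuple determines all differences between its entries.
 So each color lies in one orbit of the translation group.
 Its size is divisible by $p$, so it is that orbit.
 Hence all colors of $\FX$ are invariant under translations.

 The colors of pairs in $\FX$ form a coherent configuration.
 By Fact~\ref{fact:cyclotomic}, they are the orbits of $\Gamma_M$ for a proper subgroup $M$.
 Coloring $(y,y')$ by the color of $(0,y,y')$ gives a coherent configuration to which the second part of Fact~\ref{fact:cyclotomic} applies.

 Now let $u \equiv u'$ be non-constant tuples, say with $u_1 \neq u_2$.
 After translating, we may assume $u_1 = u_1' = 0$.
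 For each $i$ we have $(0,u_2,u_i) \equiv (0,u_2',u_i')$, so some $a \in M$ maps $(u_2,u_i)$ to $(u_2',u_i')$.
 Here $a = u_2'/u_2$ does not depend on $i$.
 So $u$ and $u'$ lie in the same orbit of $\Gamma_M$.

 Conversely, let $\gamma \in \Gamma_M$.
 Then $(\gamma(u_1),\gamma(u_2)) \equiv (u_1,u_2)$, so some $u' \equiv u$ starts with $(\gamma(u_1),\gamma(u_2))$.
 We have just seen that $u'$ is the image of $u$ under an element of $\Gamma_M$.
 This element equals $\gamma$, because an affine map is determined by two values.
 Constant tuples of a given length form both a color and an orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $\FX$ be the homogeneous $6$-scheme given by $\CL^6$-equivalence on $G$.
 If $d(\FX) = 1$, then every permutation is an automorphism of $G$.
 Otherwise, Theorem~\ref{thm:burnside} shows that $x \mapsto x+1$ is an automorphism.
\end{proof}

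In \cite{IvanyosKS09,AroraIKS14}, an $m$-scheme on at least $m$ points colors only the tuples with distinct entries.
It extends to an $m$-scheme in our sense: we color a tuple by its equality pattern and the color of the tuple obtained by deleting repetitions.
The scheme is \emph{antisymmetric} if no color is fixed by a non-trivial permutation of the coordinates.
A color $C$ of tuples with distinct entries is a \emph{matching} if deleting one coordinate, and deleting another coordinate, both map $C$ bijectively onto the same color.

\begin{proof}[Proof of Corollary~\ref{cor:schemes}]
 We restrict the scheme to tuples of length at most $6$.
 Antisymmetry gives at least two colors of pairs of distinct points, so Theorem~\ref{thm:burnside} applies.
 The color of $(0,1,2)$ is $\{(b,a+b,2a+b) \mid a \in M,\ b \in \FF_p\}$.
 Deleting the first or the last coordinate maps it bijectively onto the color of $(0,1)$.
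\end{proof}

\subsection{Tournaments}

\begin{lemma}
 \label{lem:prime-iso}
 For $5$-WL-homogeneous tournaments $T_1,T_2$ of prime order, $\Iso(T_1,T_2)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
 By Theorem~\ref{thm:main}, we may view $T_1$ as a translation-invariant tournament on $\FF_p$.
 Its $2$-WL coloring separates arcs from their reverses, so Fact~\ref{fact:cyclotomic} applies.
 Since $M$ acts on $\FF_p^\times$ without fixed points, $2$-WL gives all vertices distinct colors once any two vertices are individualized.
 So we fix two vertices of $T_1$ and try all possible images in $T_2$.
 Each choice leaves at most one candidate isomorphism, which we check.
\end{proof}

Let $T$ be a tournament, and let $X$ be a vertex color class of $6$-WL.
A partition $\CQ$ of $X$ is \emph{definable} if its equivalence relation is a union of $6$-WL colors of pairs.
By \ref{s2}, all blocks of $\CQ$ have the same size and induce regular tournaments.
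So this size is odd.

Let $\CQ'$ be a strictly coarser definable partition of $X$, and let $B \in \CQ'$.
The \emph{section} $T[B]/\CQ$ is the tournament whose vertices are the blocks of $\CQ$ inside $B$.
Two blocks are joined in the direction taken by the majority of the arcs between them; the number of these arcs is odd.
The \emph{order} of the section is its number of vertices.
The section is \emph{primitive} if no definable partition lies strictly between $\CQ$ and $\CQ'$.

\begin{lemma}
 \label{lem:section}
 Every section is $5$-WL-homogeneous.
\end{lemma}

\begin{proof}
 Let $b$ be the block size of $\CQ$.
 The $6$-WL color of a pair $(x,y) \in X^2$ determines whether $x$ and $y$ share a block of $\CQ$ or of $\CQ'$.
 By Observation~\ref{obs:extensions}, it also determines the majority direction between their $\CQ$-blocks.
 So these three relations are defined in $T$ by $\CL^7$-formulas.

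 We translate a $\CL^6$-formula $\varphi(x)$ about the section into a $\CL^7$-formula $\varphi^*(x,z)$ about $T$, where $z$ is the seventh variable.
 Equality becomes ``in the same block of $\CQ$'', and the arc relation becomes the majority relation.
 A quantifier ``there are at least $t$ vertices'' becomes ``there are at least $tb$ vertices in the $\CQ'$-block of $z$''.
 For $v \in B$, the $\CQ$-block of $v$ satisfies $\varphi$ in $T[B]/\CQ$ if and only if $T \models \varphi^*(v,v)$.
 The latter does not depend on $v \in X$.
\end{proof}

The algorithm now follows the usual pattern of lifting isomorphisms along a chain of partitions, as in \cite{GroheN24,Neuen26}.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
 We run $6$-WL on the input tournaments $T_1,T_2$, and reject if it distinguishes them.
 Otherwise, let $\widehat T_j$ be $T_j$ with every arc colored by its $6$-WL color.
 This does not change the set of isomorphisms.

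 Let $X_1 \subseteq V(T_1)$ and $X_2 \subseteq V(T_2)$ be vertex classes of the same color.
 We build a chain of definable partitions of $X_1$, starting with the singletons.
 Given $\CQ \neq \{X_1\}$, we consider each color $c \subseteq X_1^2$ that joins different blocks, and merge the blocks connected by $c$.
 This gives a definable partition, and we choose one with the smallest blocks as the next partition $\CQ'$.
 No definable partition lies strictly between $\CQ$ and $\CQ'$, since it would contain a color giving smaller blocks.
 So all sections along the chain are primitive.
 The same sets of colors define a chain on $X_2$ with the same block sizes.

 Going up the chain, we compute $\Iso(\widehat T_j[B],\widehat T_{j'}[B'])$ for all $j,j' \in \{1,2\}$ and all blocks $B,B'$ of the current level.
 For singletons this is trivial.
 On a higher level, let $\CQ$ and $\CQ^*$ be the partitions one level below in $T_j$ and $T_{j'}$.
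 We proceed in three steps.
 \begin{enumerate}
  \item We compute the isomorphisms from $T_j[B]/\CQ$ to $T_{j'}[B']/\CQ^*$.
   If the order of these sections is prime, this takes polynomial time by Lemmas~\ref{lem:section} and~\ref{lem:prime-iso}.
   Otherwise the order is at most $s$, and Theorem~\ref{thm:babai-luks}\ref{bl-a} takes time $s^{O(\log s)}$.
  \item We keep only those isomorphisms that send each block to a block inducing an isomorphic arc-colored tournament.
   The isomorphism types of the blocks are known from the previous level.
   We encode them as arc colors of the sections and apply Theorem~\ref{thm:babai-luks}\ref{bl-b}.
  \item Consider all bijections $B \to B'$ that induce one of the remaining maps on blocks, and that restrict to an isomorphism on every block.
   If there are any, they form a coset whose generators are obtained from Step~2 and the previous level.
   Its group is solvable, being an extension of a product of automorphism groups of tournaments by a subgroup of another one.
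   The coset contains $\Iso(\widehat T_j[B],\widehat T_{j'}[B'])$, because isomorphisms preserve arc colors and hence the partitions.
   So Theorem~\ref{thm:babai-luks}\ref{bl-b} computes this set.
 \end{enumerate}
 On the top level we obtain $\Iso(\widehat T_1[X_1],\widehat T_2[X_2])$.
 If this set is empty for some vertex color, we reject.
 Otherwise, the product of these sets over all vertex colors is a coset of a solvable group that contains $\Iso(T_1,T_2)$.
 A last application of Theorem~\ref{thm:babai-luks}\ref{bl-b} gives $\Iso(T_1,T_2)$.

 There are polynomially many pairs of blocks, and only Step~1 can take more than polynomial time.
 So the total running time is $s^{O(\log s)} \cdot n^{O(1)}$.
\end{proof}

\section*{AI Statement}

The results and the text of this paper were produced by an AI system. They have not been refereed.

\end{document}
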